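\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[DIV=11, headinclude=true]{typearea}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Coupling along orbits]{Short proofs of Gou\"ezel's extensions of
Eagleson's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

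\begin{abstract}
Gou\"ezel showed that two probability measures which are absolutely
continuous with respect to an ergodic non-singular measure can be coupled
along orbits. We prove this by building one self-coupling of the reference
measure and multiplying it by a density, given by a one-line recursion. No
ergodic theorem, maximality argument or composition of couplings is needed.
We also give a short proof of Gou\"ezel's limit theorem for mixing maps
conditioned at two times.
\end{abstract}

\maketitle

Consider an ergodic map $T$ preserving a probability measure $m$, and the
Birkhoff sums $S_n f = \sum_{k=0}^{n-1} f\circ T^k$ of a measurable function.
By a theorem of Eagleson~\cite{eagleson} (see also~\cite{zweimuller}), a
limit law for $S_n f/B_n$, with $B_n\to\infty$, is unaffected if $m$ is
replaced by a probability measure $m'\ll m$. Gou\"ezel~\cite{gouezel},
following work of Korepanov~\cite{korepanov} on nonuniformly expanding maps,
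proved that the same is true of almost sure limit theorems. His main result is
that $m$ and $m'$ can be coupled so that the two forward orbits merge, up to a
time shift. To obtain it, he averages the two densities under the transfer
operator until Yosida's ergodic theorem makes them overlap, pulls the overlap
back to each side, composes the two resulting couplings, and starts again with
the remaining mass.

This result also follows from the shift-coupling theorem of Aldous and
Thorisson~\cite{aldous_thorisson}, which has been extended to actions of
groups and semigroups~\cite{thorisson, georgii} and to equivalence
relations~\cite{jaffe}. The shortest earlier proofs known to us are the
exhaustion arguments of this theory, see~\cite{thorisson}
and~\cite[Chapter~10]{kallenberg}. They replace the ergodic theorem with a
maximality argument: once as much mass as possible is matched, the forward
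images of the remainders have no common part, so an invariant set separates
the remainders. For countable groups, Shinko~\cite{shinko} organizes the
exhaustion as a recursion over the group elements. When $T$ is not invertible,
these arguments still have to push the remainders forward, take the common
part of the images, pull it back, and glue the matched pieces over their
common image.

The purpose of this note is to show that none of these operations on the
remainders is needed if the gluing is done first, once, and for the reference
measure alone. This yields a self-coupling $\lambda$ that charges every
rectangle with non-null sides. From then on the map plays no role: if $u$ and
$v$ are the densities still to be coupled, one uses the measure
$\min(u(x),v(y))\dd\lambda(x,y)$, and repeats. The complete proof is in
Section~\ref{sec:coupling}. Removing mass step by step and separating the
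remainders by an invariant set are ideas from the works just cited; our
contribution is the use of $\lambda$ and this recursion. In
Section~\ref{sec:mixing}, we shorten the proof of the second theorem
of~\cite{gouezel}, on conditioning at times $0$ and $n$, by deducing it from
the ergodicity of $T\times T$.

\section{Couplings and almost sure limit theorems}
\label{sec:coupling}

Throughout this section, $T$ is a measurable map of a standard Borel space
$X$. Write $x\sim y$ if $T^a x = T^b y$ for some $a,b\geq 0$. This is an
equivalence relation, and it is a measurable subset of $X\times X$ because the
diagonal is.

\begin{definition}
A coupling along orbits of two probability measures $m_1$ and $m_2$ on $X$ is
a measure on $X\times X$, with marginals $m_1$ and $m_2$, which is carried by
$\{(x,y) : x\sim y\}$.
\end{definition}

The statement to be proved is~\cite[Theorem~1.2]{gouezel}.

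\begin{thm}
\label{thm:coupling}
Suppose that $T$ is non-singular and ergodic for a $\sigma$-finite measure
$\mu$. Then any two probability measures $m_1, m_2\ll\mu$ admit a coupling
along orbits.
\end{thm}

We first recall, with its proof from~\cite{gouezel}, the consequence that
motivates the theorem. It is not used in what follows.

\begin{cor}
Suppose that $T$ preserves an ergodic probability measure $m$. Let $f:X\to\R$
be measurable and let $r(n)>0$ satisfy $f\circ T^n = o(r(n))$ almost surely.
If $(S_n f)$ under $m$ can be coupled with a process $(W_n)$ so that
$S_n f - W_n = o(r(n))$ almost surely, then the same holds under every
probability measure $m'\ll m$.
\end{cor}
\begin{proof}
Unless $f=0$ almost everywhere, a trivial case, the growth condition forces
$r(n)\to\infty$. Draw $(x,(W_n))$ from the given coupling. Then draw $y$ from
its conditional law given $x$ in a coupling along orbits of $m$ and $m'$.
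Almost surely, $T^a x = T^b y$ for some $a,b$, and the growth condition holds
at all iterates of $x$ and $y$. Hence
\[
  S_n f(T^a x) - S_n f(x) = \sum_{j<a} \bigl(f(T^n T^j x) - f(T^j x)\bigr)
  = o(r(n)),
\]
and likewise for $y$ and $b$. Thus $S_n f(y) - W_n = o(r(n))$.
\end{proof}

We come to the proof of Theorem~\ref{thm:coupling}. Apart from the existence
of densities, its only tool is the existence of conditional
laws~\cite[Chapter~6]{kallenberg}: if $\xi$ and $\zeta$ are random points of
$X$, there are probability measures $\kappa_z$ on $X$, depending measurably on
$z$, such that
$\E(\Phi(\xi,\zeta)) = \E\bigl(\int \Phi(x,\zeta)\dd\kappa_\zeta(x)\bigr)$ for
all measurable $\Phi\geq 0$. The hypotheses of the theorem only involve the
null sets of $\mu$, so we may assume that $\mu(X)=1$.

\begin{lem}
\label{lem:rectangles}
There is a coupling along orbits $\lambda$ of $\mu$ with itself such that
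$\lambda(A\times B) = 0$ implies $\mu(A)=0$ or $\mu(B)=0$.
\end{lem}
\begin{proof}
Let $\xi$ have law $\mu$, let $N$ be independent of $\xi$ with
$\Pbb(N=n)=2^{-n-1}$ for $n\geq 0$, and put $\zeta = T^N\xi$. With $\kappa_z$
the law of $\xi$ given $\zeta=z$, define
\[
  \lambda = \E(\kappa_\zeta\otimes\kappa_\zeta).
\]
Both marginals are $\E(\kappa_\zeta)=\mu$. Since $\xi\sim\zeta$, the measure
$\kappa_\zeta$ is almost surely carried by the equivalence class of $\zeta$.
So $\lambda$ is a coupling along orbits.

Suppose that $\lambda(A\times B) = \E(\kappa_\zeta(A)\kappa_\zeta(B))$
vanishes, and let $C=\{z : \kappa_z(A)>0\}$. Then
\[
  \Pbb(\xi\in A,\ \zeta\notin C) = \E(\kappa_\zeta(A) 1_{\zeta\notin C}) = 0,
  \qquad
  \Pbb(\xi\in B,\ \zeta\in C) = \E(\kappa_\zeta(B) 1_{\zeta\in C}) = 0.
\]
As $N$ is independent of $\xi$ and takes every value with positive
probability, almost every orbit starting in $A$ stays in $C$, and almost every
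orbit starting in $B$ avoids $C$. The set $I$ of points that visit $C$
infinitely often therefore satisfies
\begin{equation}
\label{eq:separation}
  T^{-1}I = I, \qquad \mu(A\setminus I) = 0, \qquad \mu(B\cap I)=0.
\end{equation}
By ergodicity, $I$ or its complement is null. Hence $A$ or $B$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $u_0$ and $v_0$ be the densities of $m_1$ and $m_2$. Given $u_k, v_k\geq
0$, set
\[
  \dd\rho_k(x,y) = \min(u_k(x), v_k(y)) \dd\lambda(x,y).
\]
Since $\lambda$ has marginals $\mu$, those of $\rho_k$ are at most
$u_k\dd\mu$ and $v_k\dd\mu$. Subtract them from these two measures, and call
$u_{k+1}$ and $v_{k+1}$ the densities of what is left. Then $u_k$ and $v_k$
decrease to limits $u,v\geq 0$, and $\rho=\sum_k\rho_k$ has marginals
$m_1 - u\dd\mu$ and $m_2 - v\dd\mu$. In particular, $\rho$ is finite and
$\int u\dd\mu = \int v\dd\mu$.

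Every $\rho_k$ dominates $\min(u(x),v(y))\dd\lambda$. As their sum is finite,
this measure is zero, that is, $\lambda(\{u>0\}\times\{v>0\})=0$. By
Lemma~\ref{lem:rectangles}, one of $u$ and $v$ vanishes almost everywhere, and
so does the other since their integrals agree. Thus $\rho$ has marginals $m_1$
and $m_2$. It is carried by $\{x\sim y\}$ because $\rho\ll\lambda$.
\end{proof}

Non-singularity was not used, and ergodicity only served in the last line of
the lemma. The argument therefore also gives the coupling of Aldous and
Thorisson, for any two probability measures $m_1, m_2$ that agree on invariant
sets. Run it with $\mu=(m_1+m_2)/2$, and take $I$ as in~\eqref{eq:separation}
for $A=\{u>0\}$ and $B=\{v>0\}$. Since $I$ is a union of equivalence classes,
$\rho(I\times X)=\rho(X\times I)$. This reads
$m_1(I)-\int u\dd\mu = m_2(I)$, so again $u=v=0$ almost everywhere.

\section{Mixing maps}
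\label{sec:mixing}

In this section, $(X,m)$ is an arbitrary probability space, and $T$ preserves
$m$. We weight each trajectory according to both of its endpoints, and prove
the following statement, which is~\cite[Theorem~2.1]{gouezel}.

\begin{thm}
\label{thm:mixing}
Suppose that $T$ is mixing, that $f:X\to\R$ is measurable, and that
$S_n f/B_n$ converges in distribution to $Z$, with $B_n\to\infty$. Let
$\phi_1,\phi_2\in L^2(m)$ be nonnegative with integral $1$, and let
$\dd m_n = \phi_1\cdot\phi_2\circ T^n\dd m$. Then $m_n(X)\to 1$, and the law
of $S_n f/B_n$ under $m_n/m_n(X)$ converges to that of $Z$.
\end{thm}

Fix a Lipschitz function $g:\R\to[-1,1]$ and write $g_n=g(S_n f/B_n)$. Such
functions $g$ characterize convergence in distribution and include the
constant $1$. It is therefore enough to prove that, for all
$\phi_1,\phi_2\in L^2(m)$,
\begin{equation}
\label{eq:goal}
  \int g_n\cdot\phi_1\cdot\phi_2\circ T^n\dd m
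  \to \E(g(Z)) \int\phi_1\dd m \int\phi_2\dd m.
\end{equation}
Both sides are bilinear and bounded by
$\norm{\phi_1}_{L^2}\norm{\phi_2}_{L^2}$, so we may take $\phi_1$ and $\phi_2$
simple. Then $\phi_1(x)\phi_2(y)$ belongs to the linear span $\mathcal{S}$ of
the indicators of measurable rectangles, a dense subspace of
$L^2(m\otimes m)$. Let $U=T\times T$ and, for $F\in\mathcal{S}$, let
\[
  L_n(F) = \int g_n(x) F(x,T^n x)\dd m(x).
\]

The next lemma is the asymptotic invariance used in~\cite{zweimuller,
gouezel}.

\begin{lem}
\label{lem:coboundary}
For every $H\in\mathcal{S}$, one has $L_n(H-H\circ U)\to 0$.
\end{lem}
\begin{proof}
Changing $x$ to $Tx$ in $L_n(H)$ gives
\[
  L_n(H-H\circ U) = \int (g_n(Tx)-g_n(x)) H(Tx,T^{n+1}x)\dd m(x).
\]
The integrand is uniformly bounded. It tends to $0$ in probability, since
$\abs{g_n\circ T-g_n}\leq \Lip(g)(\abs{f}+\abs{f}\circ T^n)/B_n$ and $m$ is
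invariant.
\end{proof}

In~\cite{gouezel}, this is combined with a variance estimate and with
Eagleson's Theorem. We replace both by the density of coboundaries, as in
Riesz's proof of the mean ergodic theorem.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
The map $U$ is mixing, as one checks on rectangles, hence ergodic. If
$G\in L^2(m\otimes m)$ is orthogonal to $H-H\circ U$ for all
$H\in\mathcal{S}$, then by density
$\norm{G-G\circ U}_{L^2}^2 = 2\langle G, G-G\circ U\rangle = 0$, so $G$ is
constant. These coboundaries are thus dense among the functions of zero
average in $L^2(m\otimes m)$.

For $F\in\mathcal{S}$, we also have $\abs{F}\in\mathcal{S}$, and mixing gives
\begin{equation}
\label{eq:continuity}
  \limsup_n\abs{L_n(F)} \leq \lim_n \int\abs{F(x,T^n x)}\dd m(x)
  = \norm{F}_{L^1(m\otimes m)} \leq \norm{F}_{L^2(m\otimes m)}.
\end{equation}
Applying this to $F-(H-H\circ U)$ and using Lemma~\ref{lem:coboundary}, we
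find that $L_n(F)\to 0$ whenever $F\in\mathcal{S}$ has zero average. By
assumption, $L_n(1)\to\E(g(Z))$. Hence
$L_n(F)\to\E(g(Z))\int F\dd(m\otimes m)$ for all $F\in\mathcal{S}$, which
contains~\eqref{eq:goal}.
\end{proof}

The extension to $p\geq 2$ times given at the end of~\cite{gouezel} is obtained
in the same way. Suppose that $m(\bigcap_i T^{-n_i}A_i)\to\prod_i m(A_i)$ for
all measurable $A_1,\dotsc,A_p$ as the gaps $n_{i+1}-n_i$ tend to infinity.
Let $g_n:X\to[-1,1]$ be any measurable functions such that
$g_n\circ T-g_n\to 0$ in probability and $\int g_n\dd m\to c$. Take for $U$
the product of $p$ copies of $T$, and replace $F(x,T^n x)$ by
$F(T^{n_1}x,\dotsc,T^{n_p}x)$. Lemma~\ref{lem:coboundary}, the density of
coboundaries and~\eqref{eq:continuity} hold with the same proofs. They yield
\[
  \int g_n\prod_i\phi_i\circ T^{n_i}\dd m\to c\prod_i\int\phi_i\dd m
\]
as $n$ and the gaps tend to infinity, first for simple $\phi_i$ and then, by
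uniform approximation, for bounded ones.

\begin{thebibliography}{Gou20}

\bibitem[AT93]{aldous_thorisson}
D.~J. Aldous and H.~Thorisson, \emph{Shift-coupling}, Stochastic Process.
Appl. \textbf{44} (1993), 1--14.

\bibitem[Eag76]{eagleson}
G.~K. Eagleson, \emph{Some simple conditions for limit theorems to be mixing},
Teor. Verojatnost. i Primenen. \textbf{21} (1976), 653--660.

\bibitem[Geo97]{georgii}
H.-O. Georgii, \emph{Orbit coupling}, Ann. Inst. H. Poincar\'e Probab.
Statist. \textbf{33} (1997), 253--268.

\bibitem[Gou20]{gouezel}
S.~Gou\"ezel, \emph{Variations around Eagleson's theorem on mixing limit
theorems for dynamical systems}, Ergodic Theory Dynam. Systems \textbf{40}
(2020), arXiv:1803.11450.

\bibitem[Jaf23]{jaffe}
A.~Q. Jaffe, \emph{A strong duality principle for equivalence couplings and
total variation}, Electron. J. Probab. \textbf{28} (2023), article no.~132.

\bibitem[Kal02]{kallenberg}
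O.~Kallenberg, \emph{Foundations of modern probability}, second ed., Springer,
New York, 2002.

\bibitem[Kor18]{korepanov}
A.~Korepanov, \emph{Equidistribution for nonuniformly expanding dynamical
systems, and application to the almost sure invariance principle}, Comm. Math.
Phys. \textbf{359} (2018), 1123--1138.

\bibitem[Shi20]{shinko}
F.~Shinko, \emph{Equidecomposition in cardinal algebras}, 2020,
arXiv:2002.09076.

\bibitem[Tho96]{thorisson}
H.~Thorisson, \emph{Transforming random elements and shifting random fields},
Ann. Probab. \textbf{24} (1996), 2057--2064.

\bibitem[Zwe07]{zweimuller}
R.~Zweim\"uller, \emph{Mixing limit theorems for ergodic transformations}, J.
Theoret. Probab. \textbf{20} (2007), 1059--1071.

\end{thebibliography}

\end{document}
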